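\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[linktocpage]{hyperref}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\pp}{\mathbb{P}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[K-polystability without Maeda's classification]{K-polystability of threefold pairs of Maeda type without Maeda's classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Loginov's theorem that the K-semistable threefold log Fano pairs of Maeda type with reducible boundary form five families. It needs neither Maeda's classification nor Abban--Zhuang estimates. For two of the families we correct the range of the coefficients, which is a segment rather than a two-dimensional region.
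\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

K-polystability of a log Fano pair is the algebraic counterpart of the existence of a K\"ahler--Einstein metric with cone singularities along the boundary. One would like to know, for a given variety and divisor, which boundary coefficients have this property.

Fujita \cite{Fu20} studied this question for \emph{log Fano pairs of Maeda type}. These are the klt log Fano pairs $(X,D)$ such that $X$ is smooth and the $\mathbb{Q}$-divisor $D\ne0$ is supported on a reduced simple normal crossing divisor $\Delta$ with $-K_X-\Delta$ ample. He settled the case of surfaces. Loginov \cite{Lo23} treated threefolds with reducible $D$. Loginov and Zhou \cite{LZ24} then showed that the K-semistable pairs of Maeda type are bounded in each dimension, and extended the semistability statement in case (i) below to $\pp^n$.

The proof in \cite{Lo23} first amends Maeda's classification \cite{Ma86} of the pairs $(X,\Delta)$. It then computes $\beta$-invariants for the resulting $25$ entries, most of which are infinite series, and applies the Abban--Zhuang method \cite{AZ22} to the five that remain. We give a direct proof of the theorem, in the following corrected form.

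\begin{theorem}[{cf. \cite[Theorem 1.1]{Lo23}}]\label{main}
Let $(X,D)$ be a three-dimensional log Fano pair of Maeda type with reducible $D$. It is K-semistable if and only if $D=aD_1+bD_2$ with $a,b>0$ and one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X=\pp^3$, $D_1$ is a smooth quadric, $D_2$ is a plane, $3b\le 2a$ and $6a-b\le4$.
\item $X$ is a smooth quadric $Q\subset\pp^4$, $D_1$ and $D_2$ are hyperplane sections, $3a-b\le1$ and $3b-a\le1$.
\item $X=\pp^1\times\pp^2$, $D_1$ and $D_2$ have bidegrees $(1,1)$ and $(0,1)$, and $a=2b\le 20/37$.
\item $X$ is the blow up of $Q$ along a smooth conic, $D_1$ is the exceptional divisor, $D_2$ is the strict transform of a hyperplane section through the conic, and $b\le 1-\sqrt{(4+4a+3a^2)/6}$.
\item $X\subset\pp^2\times\pp^2$ is a smooth divisor of bidegree $(1,1)$, $D_1$ and $D_2$ have bidegrees $(1,0)$ and $(0,1)$, and $a=b\le2/7$.
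\end{enumerate}
When the inequalities are strict, the pair is K-polystable.
\end{theorem}

\begin{remark}\label{correction}
We compare this with the statement in the arXiv version of \cite{Lo23}. Cases (i), (ii) and (iv) are the same; the extra bound $a\le(\sqrt{10}-2)/3$ in (iv) follows from $b>0$. In (iii), the class of $D_2$ is misprinted in that statement, and we follow Case D5 of its proof.

For (iii) and (v), \cite{Lo23} claims K-semistability on two-dimensional regions that contain our segments. \emph{That claim is false off the segments.} In (iii), the $(-1)$-curve of $D_1\simeq\mathbb{F}_1$ is $\pp^1\times\{\mathrm{pt}\}$, and the exceptional divisor of its blow up has
\[
\beta=(2-a)-\tfrac23(3-a-b)=\tfrac13(2b-a).
\]
This is negative at $(a,b)=(1/2,1/8)$, which lies in the claimed region. In (v), the $(-1)$-curves of $D_1$ and $D_2$ give $\beta=\pm\frac23(a-b)$, see subsection \ref{sub-spherical}. This excludes, for example, $(a,b)=(1/10,1/5)$.

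Thus Theorem \ref{main} contains the whole ``only if'' part of the original statement, and proves its stability assertions for every pair for which they are true.
\end{remark}

The classification is avoided by two observations. First, apart from $\pp^3$, $Q$ and $\pp^2$-bundles, the divisor $-K_X-2\Delta$ is nef, and the nefness of all the divisors we need can be tested on $\Delta$. Second, $-\beta(D_i)$ is a positive multiple of an integral $\int xV(x)\,dx$, where $V(x)$ is, in the relevant range, a self-intersection number on the surface $D_i$. Its sign can usually be found by comparing $V(x)$ with $V(-x)$. So we exclude the infinite series without knowing which of them exist. For the five remaining families, an action of $\mathrm{SL}_2$ gives a formula for the $\beta$-invariant of every invariant valuation at once.

Several of these tools have antecedents. The use of an extremal ray on which $\Delta$ is positive is Maeda's idea. Lemma \ref{trichotomy} is a case of the first step of adjunction theory \cite{BS95}, and Lemma \ref{nef} is in the spirit of \cite[Theorem 3.8]{Fu14a}. The description of $\beta$ as a first moment goes back to \cite{Fu16}. Computing with highest weight vectors is familiar from spherical varieties and varieties of complexity one, see \cite{De20, IS17, Ro22, Zhe26}.

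Sections \ref{sec-prelim}--\ref{sec-k} collect the tools. Sections \ref{sec-bundles} and \ref{sec-nef} reduce the problem to five families, and section \ref{sec-five} determines their coefficients. The theorem is deduced in section \ref{sec-proof}. No result of \cite{Lo23} is used.

\section{Preliminaries}\label{sec-prelim}

The ground field is algebraically closed of characteristic $0$, and our terminology is that of \cite{KM98}. Throughout, $(X,D)$ is a threefold log Fano pair of Maeda type with reducible $D$. We write
\[
\Delta=\sum_{i=1}^rD_i,\qquad D=\sum_{i=1}^rc_iD_i,\qquad \alpha_i=1-c_i\in(0,1].
\]
At least two of the $c_i$ are positive, and the divisors
\[
\Gamma=-K_X-\Delta,\qquad L=-K_X-D=\Gamma+\sum\alpha_iD_i
\]
are ample. We choose $\Delta$ with $r$ minimal. Since the sum of $\Gamma$ and a nef divisor is ample,
\begin{equation}\label{minimal}
\text{a component $D_i$ with $c_i=0$ is not nef.}
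\end{equation}

By the vanishing, cone and base point free theorems, $H^1(\oo_X)=0$, numerical and linear equivalence agree on $X$, and $\overline{\mathrm{NE}}(X)$ is spanned by finitely many curves; see \cite[Section 2]{Fu14b}. By adjunction, the same holds on each $D_i$. We need two classical results.

\begin{theorem}[{\cite[Theorems 3.3 and 3.5]{Mo82}}]\label{mori}
Let $\pi$ be the contraction of a $K$-negative extremal ray $R$ on a smooth projective threefold of Picard number at least $2$.
\begin{enumerate}
\item If $\pi$ is birational and maps a divisor onto a curve, then it is the blow up of a smooth curve on a smooth threefold.
\item If $-K$ has degree $\ge2$ on all curves in $R$, then $\pi$ has a two-dimensional fiber or is a $\pp^1$-bundle over a surface.
\item If $-K$ has degree $\ge3$ on all curves in $R$, then $\pi$ is a $\pp^2$-bundle over a curve.
\end{enumerate}
\end{theorem}

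\begin{theorem}[{see \cite[Chapter 3]{IP99}}]\label{fano}
The smooth Fano threefolds of index at least $3$ are $\pp^3$ and $Q$. Those with $-K\sim2\Gamma$ and $\Gamma^3\ge6$ are $\pp^3$, its blow up at a point, $(\pp^1)^3$, and the divisor of bidegree $(1,1)$ in $\pp^2\times\pp^2$.
\end{theorem}

Finally, the Hodge index theorem for the form $(N,N')\mapsto N\cdot N'\cdot\Gamma$ shows that
\begin{equation}\label{hodge}
\text{nef classes $N,N'$ on $X$ with $N\cdot N'\cdot\Gamma=0$ are proportional.}
\end{equation}

\section{The boundary and the nef cone}

\begin{lemma}[{cf. \cite[Section 3]{Ma86}}]\label{boundary}
We have $r\le3$. For $i\ne j$, the intersection $D_i\cap D_j$ is a smooth rational curve of $\Gamma$-degree $4-r$. Put $B=(\Delta-D_i)|_{D_i}$.
\begin{enumerate}
\item If $r=3$, then $B$ is a pair of lines on $D_i\simeq\pp^2$, or the union of a minimal section and a ruling on $D_i\simeq\mathbb{F}_n$.
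\item If $r=2$, then $B$ is a line or a conic on $\pp^2$, a minimal section on $\mathbb{F}_n$, a section with $B^2=1$ on $\mathbb{F}_1$, or a section with $B^2=2$ on $\pp^1\times\pp^1$. In the last three cases $\Gamma|_{D_i}\sim B+(2-B^2)f$, where $f$ is a ruling with $B\cdot f=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The divisor $\Delta$ is connected because $H^1(X,-\Delta)=H^1(X,K_X+\Gamma)=0$. So $B\neq0$, and $B$ is positive on some extremal ray of $D_i$. The divisor $-K_{D_i}=\Gamma|_{D_i}+B$ has degree $\ge2$ on every curve in this ray. Hence either $D_i\simeq\pp^2$ and $\deg B\le2$, or $D_i\simeq\mathbb{F}_n$ and $B\sim s+jf$, where $s$ is a minimal section.

In the second case $\Gamma|_{D_i}\sim s+(n+2-j)f$ is ample, so $j\in\{0,1\}$. If $j=1$ and $B$ is irreducible, then $0\le B\cdot s=1-n$. This gives the listed pairs $(D_i,B)$.

Thus $B$ is irreducible, or has two components that meet. Since each $D_i\cap D_j$ is smooth, two such components come from different $D_j$ and give a triple point of $\Delta$. As $\Delta$ is connected, we get $r=3$ if there is a triple point and $r=2$ otherwise. The $\Gamma$-degree follows by adjunction.
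\end{proof}

\begin{lemma}\label{nef}
An $\mathbb{R}$-divisor $\Gamma-\sum x_iD_i$ is nef if its restriction to every $D_i$ is nef. In particular, $\Delta$ is positive on some curve contained in $\Delta$.
\end{lemma}
\begin{proof}
Let $R$ be an extremal ray none of whose curves lies in $\Delta$. Then $D_i\cdot R\ge0$ for all $i$, and it suffices to show that $\Delta\cdot R=0$.

Suppose that $\Delta\cdot R>0$. Then $-K_X=\Gamma+\Delta$ has degree $\ge2$ on all curves in $R$. The contraction of $R$ has no fiber of dimension $\ge2$, since such a fiber would contain a curve of $\Delta$. By Theorem \ref{mori}, it is a $\pp^1$-bundle, and $\Delta$ has degree $1$ on its fibers. As $r\ge2$, some $D_i$ has degree $0$ on the fibers and hence contains one. This is a contradiction.

The last claim holds because $\Gamma-t\Delta$ is not nef for $t\gg0$.
\end{proof}

\begin{lemma}\label{trichotomy}
If $\rho(X)\ge2$ and $\Gamma-\Delta$ is not nef, then $X$ is a $\pp^2$-bundle over $\pp^1$, and $\Gamma$ restricts to $\oo(1)$ on the fibers.
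\end{lemma}
\begin{proof}
On the curves of some extremal ray we have $\deg\Delta>\deg\Gamma\ge1$, so $\deg(-K_X)\ge3$. Apply Theorem \ref{mori}. The base is rational because $H^1(\oo_X)=0$.
\end{proof}

\section{K-stability}\label{sec-k}

For a prime divisor $E$ over $X$, let $A(E)$ be its log discrepancy with respect to $(X,D)$, and put
\[
S(E)=\frac1{L^3}\int_0^\infty\vol(L-tE)\,dt,\qquad \beta(E)=A(E)-S(E).
\]
The pair is K-semistable if and only if $\beta(E)\ge0$ for all $E$ \cite{Fu19, Li17}. We also write $S(v)$ and $\beta(v)$ for $v=\ord_E$.

A basis of $H^0(X,mL)$ is \emph{compatible} with $v$ if every subspace $\{s: v(s)\ge\lambda\}$ is spanned by basis vectors. By \cite{BJ20}, the average of $v/m$ over a compatible basis tends to $S(v)$ as $m\to\infty$. Here and below, $m$ is sufficiently divisible.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{Zhu21}}]\label{equivariant}
Let a reductive group $G$ act on $(X,D)$. If $\beta(E)\ge0$ for all $G$-invariant prime divisors $E$ over $X$, then $(X,D)$ is K-semistable. If, in addition, equality holds only when $\ord_E$ is induced by a one-parameter subgroup of $\mathrm{Aut}(X,D)$, then $(X,D)$ is K-polystable.
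\end{theorem}

The second part is stated in \cite{Zhu21} for equivariant test configurations, and the translation is standard. A non-trivial normal test configuration of a K-semistable pair with zero Futaki invariant is special \cite{LX14}. It is then determined by a valuation $c\cdot\ord_E$ with $\beta(E)=0$ \cite{Fu19}, and it is a product if this valuation comes from a one-parameter subgroup.

We now describe our test for instability. Let $Y$ be a component of $\Delta$ and $\alpha=A(Y)$. For $x\ge-\alpha$, put
\[
M_x=L-(\alpha+x)Y,\qquad V(x)=-\tfrac13\tfrac{d}{dx}\vol(M_x)\ge0.
\]
The volume is locally Lipschitz \cite[Theorem 2.2.44]{Laz04}, so $V$ is defined almost everywhere, and integration by parts gives
\begin{equation}\label{moment}
L^3\,\beta(Y)=-3\int_{-\alpha}^\infty xV(x)\,dx.
\end{equation}

\begin{lemma}\label{reflection}
Suppose that $L-(1+\alpha)Y$ is nef and $\beta(Y)\ge0$. Then $(L-\alpha Y)\cdot Y^2\ge0$, and the inequality is strict if $\alpha<1$.
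\end{lemma}
\begin{proof}
For $-\alpha\le x<1$ the divisor $M_x$ is ample, so $V(x)=M_x^2\cdot Y>0$. For $0\le x\le\alpha$ we have $V(x)-V(-x)=-4x\,M_0\cdot Y^2$. By \eqref{moment},
\[
\tfrac43\alpha^3\,M_0\cdot Y^2\ge\int_\alpha^1xV(x)\,dx.\qedhere
\]
\end{proof}

We shall twice need $V$ beyond the nef threshold.

\begin{lemma}\label{zariski}
Let $Y'\subset X$ be a Hirzebruch surface with a ruling $f$ such that $Y'\cdot f<0$. Put $P_x=M_x-t(x)Y'$, where $t(x)\ge0$ is minimal subject to $P_x\cdot f\ge0$. On any interval where $P_x$ is nef, $V(x)=P_x^2\cdot Y$.
\end{lemma}
\begin{proof}
The rulings cover $Y'$, so every effective divisor equivalent to $M_x$ contains $t(x)Y'$. Hence $\vol(M_x)=P_x^3$ and $V(x)=P_x^2\cdot(Y+t'(x)Y')$. Where $t(x)>0$ we have $P_x\cdot f=0$, and so $P_x^2\cdot Y'=0$.
\end{proof}

\section{\texorpdfstring{$\pp^2$-bundles over $\pp^1$}{P2-bundles over P1}}\label{sec-bundles}

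\begin{proposition}\label{prop-bundles}
Let $\pi\colon X\to\pp^1$ be a $\pp^2$-bundle such that $\Gamma$ restricts to $\oo(1)$ on the fibers. If $(X,D)$ is K-semistable, then $(X,\Delta)$ is as in case \textup{(iii)}.
\end{proposition}
\begin{proof}
The bundle $\ee=\pi_*\oo_X(\Gamma)$ is ample of rank $3$. So its degree $d$ is at least $3$, with equality only for $\ee=\oo(1)^{\oplus3}$. If $F$ is a fiber, then $-K_X\sim3\Gamma+(2-d)F$, and hence $\Delta\sim2\Gamma+(2-d)F$. By Lemma \ref{boundary}, at most one component of $\Delta$ is a fiber.

Suppose that only one component is horizontal. Then $r=2$, and we may take $D_1\sim F$ and $D_2\sim2\Gamma+(1-d)F$. The discriminant of the conic bundle $D_2\to\pp^1$ has degree $2d+3(1-d)=3-d$. It is non-zero since $D_1\cap D_2$ is smooth. So $d=3$, $X=\pp^1\times\pp^2$, and $L$ has bidegree $(2-c_1,3-2c_2)$. Then $\beta(D_1)=-c_1/2<0$, a contradiction.

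Thus there are two horizontal components $D_i\sim\Gamma-e_iF$, $i=1,2$. The irreducible curve $C=D_1\cap D_2$ is a section of $\pi$, so we have an exact sequence
\begin{equation}\label{sequence}
0\to\oo(e_1)\oplus\oo(e_2)\to\ee\to\oo(e_0)\to0,\qquad e_0=\Gamma\cdot C=4-r.
\end{equation}
We may assume that $e_1\le e_2$.

\smallskip
\textbf{Case $e_1\le0$.} The ample bundle $\ee/\oo(e_2)$ has degree $e_0+e_1\ge2$. Hence $r=2$, $D_1\sim\Gamma$ and $e_2=d-2\ge1$. The divisor $L-(1+\alpha_2)D_2\equiv\alpha_1\Gamma+e_2F$ is nef, so Lemma \ref{reflection} gives
\[
0<(1+\alpha_1)D_1\cdot D_2^2=(1+\alpha_1)(2-e_2).
\]
Therefore $e_2=1$ and $d=3$. This is case (iii).

\smallskip
\textbf{Case $e_1\ge1$.} Now \eqref{sequence} splits, because $e_i-e_0\ge-1$. The summand $\oo(e_0)$ defines a prime divisor $D_0\sim\Gamma-e_0F$ which is not in $\Delta$. Put $\alpha_0=1$ and write $L\equiv T\Gamma+\mu F$, where $T=\alpha_0+\alpha_1+\alpha_2$. The numbers $\lambda_i=Te_i+\mu$ are positive since $L$ is ample. We have
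\[
H^0(X,mL)=\bigoplus_{n_0+n_1+n_2=mT}H^0\Big(\pp^1,\oo\big(\textstyle\sum n_i\lambda_i/T\big)\Big),
\]
and $\ord_{D_i}$ equals $n_i$ on each summand. So $S(D_i)/T$ is the mean of $w_i$ over the triangle $\{w_j\ge0,\ \sum w_j=1\}$ with density $\sum\lambda_jw_j$. That is,
\[
S(D_i)=\frac T4\Big(1+\frac{\lambda_i}{\lambda_0+\lambda_1+\lambda_2}\Big),\qquad i=0,1,2.
\]
These numbers add up to $T$, so K-semistability forces $S(D_i)=\alpha_i$ for $i=0,1,2$.

It follows that $e_i<e_0$ for each $i\in\{1,2\}$ with $c_i>0$. There is such an $i$, so $e_0=2$ and $r=2$. Then both $c_i$ are positive, and $e_1=e_2=1$. Now $\mu=1-T$ and $(\lambda_0,\lambda_1,\lambda_2)=(T+1,1,1)$. The equation $S(D_0)=1$ becomes $T^2=6$, which is impossible since $T$ is rational.
\end{proof}

\begin{remark}
Rationality of $D$ is really used here. In the last case $X$ is the blow up of a line in $\pp^3$, and all three numbers $\beta(D_i)$ vanish for $c_1=c_2=(3-\sqrt6)/2$.
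\end{remark}

\section{\texorpdfstring{Pairs with $\Gamma-\Delta$ nef}{Pairs with nef adjoint divisor}}\label{sec-nef}

This section is devoted to the following statement.

\begin{proposition}\label{prop-nef}
Suppose that $\rho(X)\ge2$, that $\Gamma-\Delta$ is nef, and that $\beta(D_i)\ge0$ for all $i$. Then $(X,\Delta)$ is as in case \textup{(iv)} or \textup{(v)}.
\end{proposition}

\subsection{Three components}
Suppose that $r=3$. For $\{i,j,k\}=\{1,2,3\}$, put $C_i=D_j\cap D_k$ and $m_{ij}=D_j\cdot C_i$. Thus $m_{ij}$ is the self-intersection of $C_i$ on $D_k$. By Lemma \ref{boundary}, the curves $C_i,C_j$ span $\overline{\mathrm{NE}}(D_k)$. Moreover, either $D_k\simeq\pp^2$ and $m_{ij}=m_{ji}=1$, or $\{m_{ij},m_{ji}\}=\{0,-n\}$ with $n\ge0$.

By Lemma \ref{nef}, for some $i$ we have
\[
0<\Delta\cdot C_i=1+m_{ij}+m_{ik}\le\Gamma\cdot C_i=1.
\]
So either $m_{ij}=m_{ik}=0$ or, say, $m_{ij}=1$ and $m_{ik}=-1$. In the latter case $C_i$ and $C_j$ are lines on $D_k\simeq\pp^2$. Hence $m_{jk}=m_{ik}=-1$, and therefore $m_{ki}=m_{kj}=0$.

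After renumbering, we thus have $m_{12}=m_{13}=0$. Then $L\cdot C_1=1+\alpha_1$, $D_1\cdot C_1=1$, and $D_1$ is non-positive on $C_2$ and $C_3$. So $L-(1+\alpha_1)D_1$ is nef by Lemma \ref{nef}, $L-\alpha_1D_1$ is ample, and $-D_1|_{D_1}$ is nef. Lemma \ref{reflection} now forces $D_1|_{D_1}\equiv0$ and $\alpha_1=1$. This contradicts \eqref{minimal}.

\medskip
From now on $r=2$, so $\alpha_1,\alpha_2<1$. Put
\[
C=D_1\cap D_2,\qquad p=D_1\cdot C=(C^2)_{D_2},\qquad q=D_2\cdot C=(C^2)_{D_1}.
\]
We may assume that $p\le q$. Since $p+q\le\Gamma\cdot C=2$, either $p=q=1$ or $p\le0$.

\subsection{Two components, \texorpdfstring{$p=q=1$}{p=q=1}}
On each $D_i$, the nef class $(\Gamma-\Delta)|_{D_i}$ is orthogonal to $C$, and $C^2>0$. So this class is trivial, and $D_i|_{D_i}\equiv\Gamma|_{D_i}-C$. By Lemma \ref{boundary}, the latter is a line on $\pp^2$ or a ruling on $\mathbb{F}_1$. Accordingly, $\Gamma^2\cdot D_i$ is $4$ or $3$. In particular, both $D_i$ are nef.

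By \eqref{hodge}, $\Gamma-\Delta$ is a multiple of $\Delta$, and intersecting with $C$ shows that it is zero. Thus $-K_X\sim2\Gamma$ and $\Gamma^3=\Gamma^2\cdot\Delta\ge6$, so Theorem \ref{fano} applies. The threefold $(\pp^1)^3$ has degree $6$ but no divisor of degree $3$, so it does not occur. In the other two cases with $\rho(X)\ge2$, there is only one way to write $\Gamma$ as a sum of two non-zero nef classes. The divisor in $\pp^2\times\pp^2$ gives case (v).

It remains to exclude the blow up of $\pp^3$ at $(1:0:0:0)$, where $D_1$ and $D_2$ are the strict transforms of $\{x_0=0\}$ and $\{x_1=0\}$. Here $H^0(X,mL)$ has a basis of monomials of degree $m(4-c_1-c_2)$, which is symmetric in $x_1,x_2,x_3$. Hence $S(D_1)+3S(D_2)=4-c_1-c_2$. This gives $\beta(D_1)+3\beta(D_2)=-2c_2<0$, a contradiction.

\subsection{Two components, \texorpdfstring{$p\le0$}{p non-positive}}
Now $C$ is a minimal section of $D_2\simeq\mathbb{F}_{-p}$, and $\overline{\mathrm{NE}}(D_2)$ is spanned by $C$ and a ruling $f$. Any ruling $g$ of either $D_i$ with $C\cdot g=1$ has $\Gamma\cdot g=1$. So the nefness of $\Gamma-\Delta$ gives
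\begin{equation}\label{ruling}
D_i\cdot g\le0.
\end{equation}
In particular, $k=-D_2\cdot f\ge0$. The divisors that appear in Lemma \ref{reflection} are
\begin{equation}\label{two-forms}
N_i=L-(1+\alpha_i)D_i=(\Gamma-\Delta)+(1+\alpha_j)D_j,\qquad\{i,j\}=\{1,2\}.
\end{equation}
If $N_i$ is negative on a curve $g$, the two expressions show that $D_i\cdot g>0$ and $D_j\cdot g<0$. So $g\subset D_j$, and we may take $g$ to be extremal on $D_j$.

\smallskip
\textbf{Step 1: $k\ge1$.} Suppose that $k=0$. Then neither $C$ nor $f$ can be such a curve for $N_1$, so $N_1$ is nef. By Lemma \ref{boundary}, the restriction of $L-\alpha_1D_1=\Gamma+\alpha_2D_2$ to $D_1$ is a positive multiple of $C$, or a non-negative combination of $C$ and a ruling as in \eqref{ruling}. Hence $(L-\alpha_1D_1)\cdot D_1^2\le0$, contrary to Lemma \ref{reflection}.

\smallskip
\textbf{Step 2: if $N_2$ is nef, then we are in case (iv).} The inequality $N_2\cdot C\ge0$ and Lemma \ref{reflection} for $D_2$ read
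\[
q\le2+\alpha_1p,\qquad (1+\alpha_1)q>k(2-p).
\]
They imply that $1\le k<q\le2$. Hence $k=1$, $q=2$ and $p=0$. So $D_1\simeq\pp^1\times\pp^1$, and $\Gamma|_{D_1}\sim C$ is the sum of the two rulings. By \eqref{ruling} and $p=0$, we get $D_1|_{D_1}\equiv0$.

Thus $D_1$ is nef and $(\Gamma-\Delta)|_{D_1}\equiv0$. By \eqref{hodge}, $\Gamma-\Delta$ is a multiple of $D_1$. Both have degree $1$ on $f$, so $\Gamma-\Delta\sim D_1$. In other words,
\[
\Gamma\sim2\Delta-D_2,\qquad -K_X\sim3\Delta-D_2.
\]

The divisor $\Delta$ is nef, because $\Delta|_{D_1}\equiv C$, $\Delta\cdot C=2$ and $\Delta\cdot f=0$. A curve of $\Delta$-degree $0$ has negative $D_2$-degree, so it is a ruling of $D_2$ in the class of $f$. Hence $f$ spans an extremal ray, and $K_X\cdot f=-1$. By Theorem \ref{mori}, its contraction $\psi\colon X\to X'$ blows down $D_2$ to a smooth curve on a smooth threefold.

We have $\Delta\sim\psi^*H$ with $H$ ample and $-K_{X'}\sim3H$. So $X'=Q$, the curve has degree $\Delta\cdot C=2$, and $D_1\sim\psi^*H-D_2$. This is case (iv) with the indices interchanged.

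\smallskip
\textbf{Step 3: $N_2$ is nef.} Suppose not. By \eqref{two-forms}, there is an extremal curve $g$ on $D_1$ with $C\cdot g>0$ and $D_1\cdot g<0$. By Lemma \ref{boundary}, it is a line on $\pp^2$ or a ruling with $C\cdot g=1$. If $q\le0$, then $\Delta$ is non-positive on $C$, $f$ and $g$, contrary to Lemma \ref{nef}. So $q\in\{1,2,4\}$, and $C$ is nef on $D_1$. Put
\[
M(x,y)=\Gamma-xD_1-yD_2,
\]
so that $L=M(-\alpha_1,-\alpha_2)$ and $M(x,y)\cdot f=1-x+ky$.

\smallskip
\emph{Case $2p+q\le0$.} We show that $\beta(D_1)<0$. In Lemma \ref{zariski}, take $Y=D_1$ and $Y'=D_2$. Then
\[
P_x=M(x,y(x)),\qquad y(x)=\max\{-\alpha_2,(x-1)/k\}.
\]
The function $y(x)$ is convex, $y(1)=0$, and $y(-\alpha_1)=-\alpha_2$ because $L\cdot f>0$. So for $-\alpha_1\le x<1$, the class $P_x|_{D_1}$ is a convex combination of $L|_{D_1}$ and the nef class $M(1,0)|_{D_1}=(\Gamma-\Delta)|_{D_1}+C$, plus a non-negative multiple of $C$. It is therefore ample. By Lemma \ref{nef}, $P_x$ is nef, and so $V(x)=P_x^2\cdot D_1>0$.

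Fix $0\le x\le\alpha_1$ and put $\eta=y(-x)\le0$. Then $y(x)\le\eta+x$. Indeed, for $k\ge2$ the slope of $y$ is at most $1/2$, while for $k=1$ it is $0$ to the left of the origin and at most $1$ to the right. The class
\[
M(x,\eta+x)|_{D_1}=(\Gamma-x\Delta)|_{D_1}-\eta C
\]
is nef, and $P_x|_{D_1}$ exceeds it by a non-negative multiple of $C$. Hence
\begin{align*}
V(x)-V(-x)&\ge\big(M(x,\eta+x)^2-M(-x,\eta)^2\big)\cdot D_1\\
&=-x\,(2D_1+D_2)\cdot W,
\end{align*}
where $W=2\Gamma|_{D_1}-(2\eta+x)C$ is a sum of two nef classes on $D_1$.

If $D_1\simeq\pp^2$, then $W$ is a non-negative multiple of $C$. Otherwise $W\equiv(2-2\eta-x)C+2(2-q)g$ has non-negative coefficients, and $(2D_1+D_2)\cdot g<0$. In both cases $(2D_1+D_2)\cdot C=2p+q\le0$, so $V(x)\ge V(-x)$. Since $V>0$ on $(\alpha_1,1)$, formula \eqref{moment} gives $\beta(D_1)<0$.

\smallskip
\emph{Case $2p+q>0$.} We show that $\beta(D_2)<0$. If $q=4$, then $p\le-2$, which is excluded. So $q\le2$ and $p=0$. If $D_1$ were $\pp^2$ or $\pp^1\times\pp^1$, then $D_1\cdot g<0$ and \eqref{ruling} would give $p<0$. Hence $D_1\simeq\mathbb{F}_1$ and $q=1$.

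The $(-1)$-curve $s\sim C-g$ satisfies $D_2\cdot s=0$ and $0<-D_1\cdot g=D_1\cdot s\le\Gamma\cdot s=1$. So the degrees of $M(x,y)$ on $s$, $g$ and $C$ are $1-x$, $1+x-y$ and $2-y$. In Lemma \ref{zariski}, take $Y=D_2$ and $Y'=D_1$. Then
\[
P_y=M(x(y),y),\qquad x(y)=\max\{-\alpha_1,y-1\}.
\]
The function $u(y)=P_y\cdot f=1-x(y)+ky$ is non-decreasing, and $u(-\alpha_2)=L\cdot f>0$. So $P_y$ is nef for $-\alpha_2\le y\le2$ by Lemma \ref{nef}. As $C$ and $f$ are the two rulings of $D_2\simeq\pp^1\times\pp^1$, we have $V(y)=2(2-y)u(y)$ on this interval. Therefore
\[
\int_{-\alpha_2}^\infty yV(y)\,dy\ge2u(0)\int_{-\alpha_2}^2y(2-y)\,dy>2u(0)\int_{-1}^2y(2-y)\,dy=0,
\]
and $\beta(D_2)<0$. This completes Step 3 and the proof of Proposition \ref{prop-nef}.\qed

\section{The five families}\label{sec-five}

\begin{proposition}\label{prop-five}
Let $(X,D_1+D_2)$ be as in one of the cases \textup{(i)--(v)}, and let $D=aD_1+bD_2$ with $0<a,b<1$. Then $(X,D)$ is K-semistable exactly under the conditions on $a,b$ in Theorem \ref{main}. It is K-polystable when the inequalities there are strict.
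\end{proposition}

Put $S_i=S(D_i)$ and $\beta_i=\beta(D_i)$. In each case a connected reductive group $G$ will act on $(X,D)$, and $v=\ord_E$ will be an arbitrary $G$-invariant divisorial valuation. The subspaces $\{s:v(s)\ge\lambda\}$ are $G$-submodules. In particular, $v$ is constant on the non-zero vectors of any irreducible module of sections. We write $A_X(v)$ for the log discrepancy with respect to $(X,0)$, and $v(Z)$ for the value of $v$ on the ideal of a subscheme $Z$.

\subsection{Cases (i), (ii) and (iv)}
Let $\phi(x_0,x_1,x_2)$ be a non-degenerate quadratic form, and let $G=\mathrm{SO}(\phi)$. We choose coordinates and a pencil $\mathcal{P}$ of $G$-invariant surfaces as follows.
\begin{itemize}
\item In (i), $D_1=\{\phi=w^2\}$, $D_2=\{w=0\}$ and $\mathcal{P}=\langle\phi,w^2\rangle$.
\item In (ii), $Q=\{\phi=t_0t_1\}$, and $\mathcal{P}=\langle t_0,t_1\rangle$ is spanned by $D_1$ and $D_2$.
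\item In (iv), we blow up $\{t_0=t_1=0\}$ on the same quadric. Then $\mathcal{P}$ is the strict transform of $\langle t_0,t_1\rangle$. It has no base points and contains $D_2$.
\end{itemize}
The scheme $\Sigma=\{x_0=x_1=x_2=0\}$ consists of one or two reduced points outside $\Delta$. Each of them lies on exactly one member of $\mathcal{P}$, which has a node there. Apart from these nodes and the member $2D_2$ in (i), all members are smooth.

Recall that the polynomial ring in $x_0,x_1,x_2$ is $\bigoplus_{i,d}\phi^i\hh_d$. Here $\hh_d$ is the irreducible $G$-module of harmonic forms of degree $d$. It has dimension $2d+1$ and contains the $d$-th power of a linear form. Hence $v$ equals $d\,v(\Sigma)$ on $\hh_d\setminus\{0\}$.

Put $T=4-2a-b$, $3-a-b$ and $3-b$ in the three respective cases. In (iv) we have $L\equiv TH-(1+a-b)D_1$, where $H$ is the pullback of the hyperplane class. In all cases
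\[
H^0(X,mL)=\bigoplus_d s_d\cdot\Sym^{j}(\mathcal{P})\cdot\hh_d,
\]
where $j$ and $s_d$ depend on $d$ as follows.
\begin{itemize}
\item In (i), $0\le d\le mT$, $j=\lfloor(mT-d)/2\rfloor$ and $s_d\in\{1,w\}$.
\item In (ii), $0\le d\le mT$, $j=mT-d$ and $s_d=1$.
\item In (iv), $0\le d\le m(2-a)$, $j=mT-d$, and $s_d$ has divisor $(m(2-a)-d)D_1$.
\end{itemize}

Let $B\in\mathcal{P}$ maximise $v$, and let $B'$ be any other member. The monomials in the equations of $B$ and $B'$ form a basis of $\Sym^j(\mathcal{P})$ compatible with $v$. Indeed, if $v(B)>v(B')$, then they have distinct values. Otherwise $v$ is constant on $\mathcal{P}$, and every binary form is a product of linear forms.

The $\hh_d$ are pairwise non-isomorphic, so every submodule of $H^0(X,mL)$ has the form $\bigoplus s_d\,U_d\,\hh_d$ with $U_d\subset\Sym^j(\mathcal{P})$. Multiplying our monomials by bases of the $s_d\hh_d$ therefore gives a compatible basis of $H^0(X,mL)$. Averaging over it, we obtain
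\begin{equation}\label{S-pencil}
S(v)=\sigma\big(v(B)+v(B')\big)+\tau\,v(\Sigma)+\epsilon\,v(D_1).
\end{equation}
Here $\sigma$ and $\tau$ are the limiting averages of $j/2m$ and $d/m$, which do not depend on $v$. We have $\epsilon=0$ in (i) and (ii), and $\epsilon=2-a-\tau$ in (iv).

In (i) and (ii) the numbers $S_i$ are immediate from the definition. Comparing with \eqref{S-pencil} for $v=\ord_{D_i}$, we get
\begin{align*}
\text{(i)}\quad&S_1=\sigma=\tfrac T8,\ \ S_2=2\sigma,&\beta_1&=\tfrac18(4-6a+b),&\beta_2&=\tfrac14(2a-3b),\\
\text{(ii)}\quad&S_1=S_2=\sigma=\tfrac T4,&\beta_1&=\tfrac14(1-3a+b),&\beta_2&=\tfrac14(1+a-3b).
\end{align*}
In (iv) we have $S_1=\epsilon$, $S_2=\sigma=(T-\tau)/2$, and
\[
\tau=\frac{\int_0^{2-a}t^2(T-t)\,dt}{\int_0^{2-a}t(T-t)\,dt}=\frac{(2-a)(6+3a-4b)}{2(5+2a-3b)}.
\]
Consequently
\[
\beta_2=\frac{\tau-1-b}2=\frac{6(1-b)^2-(4+4a+3a^2)}{4(5+2a-3b)},\qquad\beta_1=\tau-1=2\beta_2+b.
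\]

So in all three cases the conditions of Theorem \ref{main} say that $\beta_1,\beta_2\ge0$, and their strict versions say that $\beta_1,\beta_2>0$. In particular, the conditions are necessary. Assume now that they hold. Note that $\sigma<1$ and $2\sigma+\tau<3$, since $2\sigma+\tau$ equals $3T/4$ in (i) and $T$ otherwise.

Suppose that the center of $v$ is a point of $\Sigma$. Then $\beta(v)=A_X(v)-\sigma v(B)-\tau v(\Sigma)$. Let $\widetilde X$ be the blow up of this point, $E_0$ the exceptional divisor, and $\widetilde B$ the strict transform of $B$. As $\widetilde B+E_0$ has simple normal crossings,
\[
\beta(v)=A_{\widetilde X}(v)-\sigma v(\widetilde B)-(2\sigma+\tau-2)v(E_0)>0.
\]

Otherwise $v(\Sigma)=0$. We use the freedom in $B'$ to choose two surfaces $Y_1,Y_2$.
\begin{itemize}
\item In (i), we arrange that $\{B,B'\}=\{Y_1,2D_2\}$, and put $Y_2=D_2$.
\item In (ii), we arrange that $\{B,B'\}=\{Y_1,D_2\}$, and put $Y_2=D_2$.
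\item In (iv), we have $v(B')=0$, and put $Y_1=D_1$ and $Y_2=B$.
\end{itemize}
All members of $\mathcal{P}$ other than $B$ have the same value, so $v(D_i)\le v(Y_i)$. Formula \eqref{S-pencil} becomes $S(v)=S_1v(Y_1)+S_2v(Y_2)$, and hence
\[
\beta(v)\ge A_X(v)-(1-\beta_1)v(Y_1)-(1-\beta_2)v(Y_2).
\]
The divisor $Y_1+Y_2$ has simple normal crossings outside $\Sigma$. So the right hand side is non-negative, and it is positive if $\beta_1,\beta_2>0$. We conclude by Theorem \ref{equivariant}.

\subsection{Cases (iii) and (v)}\label{sub-spherical}
Let $u=(u_1,u_2)$, $u'=(u_1',u_2')$ and $\delta=u_1u_2'-u_2u_1'$. Since $D_1$, $D_2$ and $D_1\cap D_2$ are irreducible, we can choose coordinates such that
\begin{align*}
\text{(iii)}\quad&X=\pp^1_{u'}\times\pp^2_{u,w},&D_1&=\{\delta=0\},&D_2&=\{w=0\},\\
\text{(v)}\quad&X=\{\delta=ww'\}\subset\pp^2_{u,w}\times\pp^2_{u',w'},&D_1&=\{w=0\},&D_2&=\{w'=0\}.
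\end{align*}
Let $G=\mathrm{SL}_2\times\mathbb{G}_m$. The first factor acts on $u$ and $u'$ in the standard way. The second acts on $w$ and $w'$ with weights $1$ and $-1$.

Put $Z=\{u=0\}$ and $Z'=\{u'=0\}$; the latter is empty in (iii). These are disjoint smooth curves. Each lies on one component of $\Delta$ and misses the other. Namely, $Z\subset D_1$ in (iii), while $Z\subset D_2$ and $Z'\subset D_1$ in (v).

By the Clebsch--Gordan formula, the polynomial ring in $u,u'$ is $\bigoplus\delta^i\hh_{d,d'}$. Here $\hh_{d,d'}$ is the irreducible module of dimension $d+d'+1$ generated by $u_1^d(u_1')^{d'}$. Hence
\[
H^0(X,mL)=\bigoplus_{i,j}s_1^is_2^j\,\hh_{d,d'},
\]
where $s_1,s_2$ are the equations of $D_1,D_2$, and $(d,d')$ is determined by $(i,j)$ and the bidegree of $mL$. The dimension and the $\mathbb{G}_m$-weight of a summand determine $(i,j)$. So the summands are pairwise non-isomorphic, and their bases together form a basis compatible with $v$. Averaging as before, we get
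\begin{equation}\label{beta-spherical}
\beta(v)=A_X(v)-(1-\beta_1)v(D_1)-(1-\beta_2)v(D_2)-\tau v(Z)-\tau'v(Z'),
\end{equation}
where $\tau$ and $\tau'$ are the limiting averages of $d/m$ and $d'/m$.

In (iii), $L$ has bidegree $(2-a,3-a-b)$. So $\tau=3-a-b-S_1-S_2=1+\beta_1+\beta_2$, and \eqref{beta-spherical} gives $\beta(\ord_Z)=-\beta_2$. Since $S_2=(3-a-b)/3$, we have $\beta_2=(a-2b)/3$. K-semistability therefore forces $a=2b$. In that case $L$ has bidegree $(1-b)(2,3)$, and
\[
\beta_1=1-a-\frac{1-b}{18}\int_0^2(2-t)(3-t)^2\,dt=\frac{20-37a}{54}.
\]

In (v), $L$ has bidegree $(l,l')=(2-a,2-b)$. So $\tau=l-S_1=1+\beta_1$ and $\tau'=1+\beta_2$. A nef class of bidegree $(l,l')$ has volume $3ll'(l+l')$, which gives
\[
S_1=\frac{l(2l+3l')}{6(l+l')},\qquad S_2=\frac{l'(3l+2l')}{6(l+l')},\qquad S_1-S_2=\frac{b-a}3.
\]
By \eqref{beta-spherical}, $\beta(\ord_Z)=-\beta(\ord_{Z'})=\beta_2-\beta_1=\frac23(a-b)$. K-semistability therefore forces $a=b$, and then $\beta_1=\beta_2=(2-7a)/12$.

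This proves that the conditions are necessary. Assume that they hold. Then $\beta_1\ge0$, the number $\beta_2$ equals $0$ in (iii) and $\beta_1$ in (v), and $\tau=1+\beta_1$.

If the center of $v$ is not contained in $Z\cup Z'$, then \eqref{beta-spherical} is the log discrepancy of $v$ for the log smooth pair $(X,(1-\beta_1)D_1+(1-\beta_2)D_2)$. So $\beta(v)\ge0$.

Otherwise we may assume, by symmetry, that the center lies in $Z$. Let $\widetilde X$ be the blow up of $Z$, with exceptional divisor $E_Z$. Let $\widetilde D$ be the strict transform of the component of $\Delta$ containing $Z$. Then $\widetilde D+E_Z$ has simple normal crossings, and
\[
\beta(v)=A_{\widetilde X}(v)-(1-\beta_1)v(\widetilde D)-v(E_Z)\ge0.
\]

If $\beta_1>0$, these two formulas show that $\beta(v)=0$ only for $\ord_Z$ and $\ord_{D_2}$ in (iii), and only for $\ord_Z$ and $\ord_{Z'}$ in (v). The group $\mathbb{G}_m$ fixes each of these subvarieties pointwise and acts on its normal bundle with a single weight $\pm1$. So these valuations are induced by one-parameter subgroups. Theorem \ref{equivariant} completes the proof of Proposition \ref{prop-five}.\qed

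\section{Proof of the main theorem}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{prop-five}, it remains to show that a K-semistable pair belongs to one of the five families. If $\rho(X)\ge2$, this follows from Lemma \ref{trichotomy} and Propositions \ref{prop-bundles} and \ref{prop-nef}.

If $\rho(X)=1$, then $-K_X=\Gamma+\Delta$ is a sum of at least three ample divisors, so $X$ is $Q$ or $\pp^3$ by Theorem \ref{fano}. We are in case (i) or (ii), unless $\Delta$ consists of two or three planes in $\pp^3$. In that situation, let $c_1$ be the largest coefficient. Then $\beta(D_1)=\frac14\sum c_i-c_1<0$, a contradiction.
\end{proof}

\end{document}
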